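\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Claim}{Claim}[Thm]
\newenvironment{clproof}{\par\noindent$\vdash$\ \ignorespaces}{\hfill$\dashv$\par\medskip}

\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\oW}{\overline{\mathsf{W}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pw}{\mathfrak{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
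\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\im}{{}''}
\newcommand{\emb}[3]{#1:#2\stackrel{\prec}{\rightarrow}_{\kappa}#3}

\title{\bf On the Bedrock of\\ Tightly Generic Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchino and Usuba proved that the universe has a smallest ground, the bedrock, if there is a tightly generic hyperhuge cardinal. We show that a tightly generic ultrahuge cardinal suffices, for an arbitrary class of posets, and that this cardinal is ultrahuge in the bedrock. This determines the consistency strength of the Laver-generic axioms for ultrahugeness.

For proper posets, a tightly generic extendible cardinal already yields the bedrock. It is extendible there if the targets of the embeddings are $\Sigma_2$-correct.

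Three constructions show that these results are sharp. A tightly Laver-generic superhuge cardinal does not yield the bedrock. Neither does a tightly Laver-generic extendible cardinal for semi-proper posets or for all posets, and these two axioms are weaker in consistency strength than one extendible cardinal. Finally, the $\Sigma_2$-correctness above cannot be omitted.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\it MSC2020:} 03E45, 03E55, 03E57, 03E35.}}

{\small\tableofcontents}

\section{Introduction}

A ground is an inner model of \ZFC\ over which the universe is a set generic extension. The bedrock is the smallest ground, if there is one. Usuba proved that the bedrock exists when there is a hyperhuge cardinal \cite{usuba1}, and later that an extendible cardinal is enough \cite{usuba2}.

Fuchino and Usuba obtained a generic version of the first of these theorems. Suppose that $\kappa$ is the critical point of hyperhuge embeddings $j$ which live in extensions by posets of size $\le j(\kappa)$, that is, $\kappa$ is tightly generic hyperhuge. Then the bedrock exists and $\kappa$ is hyperhuge in it (Theorems 5.2 and 5.3 in \cite{FU}). Fuchino, Gappo and Parente \cite{FGP} record it as open whether a tight generic large cardinal of lower consistency strength would do. The natural candidate is extendibility, for which Laver-generic axioms are developed in \cite{F}. We find that the answer for extendibility depends on the class of posets.

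After the preparations in Section~\ref{s-grounds}, we show in Section~\ref{s-ultra} that ``hyperhuge'' can be replaced by ``ultrahuge'' for every class of posets (Theorems~\ref{t-ultra} and~\ref{t-ultra2}). A diagonal argument takes the place of the stationary partition used in \cite{FU}.

In Section~\ref{s-proper} we reach extendibility for proper posets (Theorems~\ref{t-proper} and~\ref{t-Cn}).

In Section~\ref{s-without} we construct models without bedrock. They show that neither of the two components of ultrahugeness, superhugeness and extendibility, suffices by itself (Theorems~\ref{t-superhuge} and~\ref{t-semi}, Corollary~\ref{c-semi}). In particular, ``proper'' cannot be replaced by ``semi-proper'' in Section~\ref{s-proper}. Section~\ref{s-small} shows that the correctness assumption of Theorem~\ref{t-Cn} is needed. The results are summarized below. The negative ones are relative to the consistency of large cardinals and hold for the Laver-generic axioms.

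\begin{center}\small
\begin{tabular}{llll}
$\kappa$ is tightly $\cP$-gen. & $\cP$ & bedrock exists & $\kappa$ is as large in it\\ \hline
ultrahuge & arbitrary & yes & yes\\
super-$C^{(2)}$-extendible & proper & yes & yes\\
extendible & proper & yes & not always\\
super-$C^{(\infty)}$-extendible & semi-proper, all & not always & \\
superhuge & $\sigma$-closed, all & not always &
\end{tabular}
\end{center}

Our terminology follows \cite{FU} and \cite{F}, and is recalled in the next section. For the standard facts about lifting embeddings, absorption by collapses and Easton's Lemma, see \cite{cummings} and \cite{jech}.

\section{Grounds and tight generic embeddings}\label{s-grounds}

For a transitive model $N$ we write $N_\alpha$ for the set of its elements of rank $<\alpha$. The class of all $\alpha$ with $\V_\alpha\prec_{\Sigma_n}\V$ is denoted by $C^{(n)}$. The notation $\emb{j}{N}{M}$ says that $j$ is an elementary embedding with critical point $\kappa$ into a transitive $M$.

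Let $\kappa<\lambda$, let $\bQ$ be a poset and let $H$ be $(\V,\bQ)$-generic. We consider the following conditions on $j,M\subseteq\V[H]$:
\begin{align}
&\emb{j}{\V}{M},\quad j(\kappa)>\lambda,\quad |\bQ|\le j(\kappa),\quad H\in M;\label{x-tight}\\
&M_{j(\lambda)}=\V[H]_{j(\lambda)};\label{x-ext}\\
&j\im j(\kappa)\in M.\label{x-huge}
\end{align}
The size of $\bQ$ is measured up to forcing equivalence. As usual, a quantifier over $j$ and $M$ is read as a quantifier over extenders in $\V[H]$.

For a class $\cP$ of posets, $\kappa$ is \emph{tightly $\cP$-gen.\ extendible} if for every $\lambda>\kappa$ some $\bQ\in\cP$ forces that there are $j,M$ with \eqref{x-tight} and \eqref{x-ext}. We say \emph{superhuge} if \eqref{x-tight} and \eqref{x-huge} are required instead, and \emph{ultrahuge} if all three conditions are required. A tightly $\cP$-gen.\ hyperhuge cardinal is tightly $\cP$-gen.\ ultrahuge by Lemma 5.1 in \cite{FU}.

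The prefix \emph{super-$C^{(n)}$} means that the embeddings exist for arbitrarily large $\lambda\in C^{(n)}$ and satisfy $\V[H]_{j(\lambda)}\prec_{\Sigma_n}\V[H]$. \emph{Super-$C^{(\infty)}$} means this for each $n$. We write \emph{$\cP$-Laver-gen.} if, for any given $\bP\in\cP$, the poset can be taken of the form $\bP*\dot\bQ$, where $\dot\bQ$ is forced to be in $\cP$, and $\bP\in M$.

Tightness is sometimes defined by bounding the size of the Boolean completion. Our positive results use only \eqref{x-tight}. In our constructions the posets are $j(\kappa)$-c.c.\ and $j(\kappa)^{<j(\kappa)}=j(\kappa)$ holds, so they are also tight in the stronger sense.

For an infinite cardinal $\nu$, a ground $\W$ is a \emph{$\le\nu$-ground} if $\V$ is an extension of $\W$ by a poset of size $\le\nu$ in $\W$. Throughout, $\oW$ is the \emph{$\le\kappa$-mantle}, the intersection of all $\le\kappa$-grounds.

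\begin{Fact}\label{f-grounds}
{\rm(1) (Laver, Woodin, Reitz; see \cite{reitz}, \cite{fhr})} A $\le\nu$-ground $\W$ is determined by a parameter $r$ consisting of $\nu$, $\pw(\nu^+)\cap\W$, a poset on $\nu$ and its generic filter. That $r$ determines a $\le\nu$-ground is expressed by a statement of the form ``$\V_{\gamma+1}\models\varphi(r)$ for every $\beth$-fixed point $\gamma$ of cofinality $>\nu^+$''. For such $\gamma$, a fixed formula defines $\W_\gamma$ from $r$ in $\V_{\gamma+1}$.

{\rm(2) (Hamkins \cite{hamkins})} Let $\W$ be a $\le\nu$-ground. Every subset of $\W$ of size $\le\nu$ is contained in a set in $\W$ of size $\le\nu$ (cover). A set $X\subseteq\W$ is in $\W$ if $X\cap a\in\W$ for all $a\in\W$ of size $\le\nu$ (approximation).

{\rm(3) (Usuba \cite{usuba1})} Any set-indexed family of grounds has a common ground.
\end{Fact}

It follows that $\oW$ contains a ground. If $\oW$ is equal to every ground that it contains, then it is the bedrock. It also follows, by the intermediate model theorem, that all models in the set generic multiverse have the same bedrock if one of them has one.

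\begin{Lemma}\label{l-transfer}
Let $N,N'$ be transitive models of \ZFC\ with $N_\theta=N'_\theta\prec_{\Sigma_2}N'$, and let $\nu<\theta$. For every $\le\nu$-ground $\W$ of $N$ there is a $\le\nu$-ground $\W'$ of $N'$ with $\W'_\theta=\W_\theta$.
\end{Lemma}
\begin{proof}
The parameter $r$ of $\W$ lies in $N_\theta$, and $\theta$ is a limit of $\beth$-fixed points of cofinality $>\nu^+$. The $\Pi_2$ statement in Fact~\ref{f-grounds}\,(1) holds in $N$, hence in $N_\theta$, hence in $N'$. Let $\W'$ be the ground of $N'$ determined by $r$.
\end{proof}

The next lemma is a one-sided form of Hamkins's uniqueness argument for grounds.

\begin{Lemma}\label{l-unique}
If $U_0,U$ are $\le\nu$-grounds and $\pw(\nu)\cap U_0\subseteq U$, then $U_0\subseteq U$.
\end{Lemma}
\begin{proof}
Put $\delta=\nu^+$. Both grounds compute $\delta$ and $\delta^+$ correctly. Bounded subsets of $\delta$ in $U_0$ are coded by subsets of $\nu$ in $U_0$, so they lie in $U$. By approximation, $\pw(\delta)\cap U_0\subseteq U$. By coding again, all bounded subsets of $\delta^+$ in $U_0$ lie in $U$.

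Let $X\in U_0$ and $a\in U$ be sets of ordinals with $|a|\le\nu$. By the cover property there is an increasing sequence $\langle b_\xi:\xi<\delta\rangle$ of sets of ordinals of size $\le\nu$, with $a\subseteq b_0$ and with cofinally many terms in each of $U_0$ and $U$. Its union $b$ is in $U_0\cap U$ by approximation. Since $b$ has order type $<\delta^+$, we get $X\cap b\in U$, and so $X\cap a\in U$. Thus $X\in U$ by approximation.
\end{proof}

The following observation goes back to \cite{usuba1} and is also the starting point in \cite{FU}.

\begin{Lemma}\label{l-basic}
Let $\W\subseteq\oW$ be a $\le\mu$-ground and let $\theta\in C^{(2)}$ be above $\kappa$ and $\mu$. Suppose that \eqref{x-tight} and \eqref{x-ext} hold for $\lambda=\theta$.

{\rm(1)} $\W$ is a $\le j(\kappa)$-ground of $\V[H]$, and $M$ has a $\le j(\kappa)$-ground $\W'$ with $\W'_{j(\theta)}=\W_{j(\theta)}$.

{\rm(2)} If $x\in\oW$, then $j(x)$ lies in every $\le j(\kappa)$-ground of $M$. In particular, $j(x)\in\W$ for $x\in\oW_\theta$.
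\end{Lemma}
\begin{proof}
(1): We may take the underlying set of $\bQ$ to be a subset of $j(\kappa)$. The two-step iteration from $\W$ to $\V[H]$ then has a dense subset of size $\le j(\kappa)$ in $\W$. Since $M_{j(\theta)}\prec_{\Sigma_2}M$, Lemma~\ref{l-transfer} gives $\W'$.

(2): By elementarity and (1).
\end{proof}

\section{Bedrock of a tightly generic ultrahuge cardinal}\label{s-ultra}

Recall that $\kappa$ is \emph{ultrahuge} if for every $\lambda>\kappa$ there is $\emb{j}{\V}{M}\subseteq\V$ with $j(\kappa)>\lambda$, ${}^{j(\kappa)}M\subseteq M$ and $\V_{j(\lambda)}\subseteq M$.

The proof in \cite{FU} recovers $j\im\lambda$ from a stationary partition of a regular $\lambda>j(\kappa)$. This is where hyperhugeness enters. Under \eqref{x-huge} only $\lambda=j(\kappa)$ is available, and a poset of size $j(\kappa)$ may destroy stationary subsets of it. The next lemma avoids stationarity.

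\begin{Lemma}\label{l-diag}
Let $U_0,U$ be $\le\nu$-grounds and let $e:\nu\to\On$. Suppose that for every $s\in{}^\nu\nu\cap U_0$ there is a function $t\in U$ with $t\circ e=e\circ s$. Then $e\im\nu\in U$.
\end{Lemma}
\begin{proof}
We begin with a general remark.

\begin{Claim}\label{cl-agree}
For any sequence $\langle s_p:p<\nu\rangle$ in ${}^\nu\nu$, there is $s\in{}^\nu\nu\cap U_0$ which agrees with each $s_p$ at some point.
\end{Claim}
\begin{clproof}
Let $\V$ be an extension of $U_0$ by $\bR$ of size $\le\nu$, and fix a name for the sequence. In $U_0$, enumerate $\bR\times\nu$ as $\langle(r_\alpha,p_\alpha):\alpha<\nu\rangle$. Let $s(\alpha)$ be a value that some extension of $r_\alpha$ forces for $\dot s_{p_\alpha}(\alpha)$. For each $p$, the conditions forcing that $s$ and $\dot s_p$ agree somewhere are dense.
\end{clproof}

Write $\V=U[G]$, where $G$ is generic for a poset on $\nu$. Let $\dot E\in U$ be a name for $E=e\im\nu$, and fix $\eta$ with $E\subseteq\eta$. For $p\in G$ and $\xi\in E$, put
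\[
E_{p,\xi}=\{\zeta<\eta: p\Vdash\text{``}\xi\in\dot E\rightarrow\zeta\in\dot E\text{''}\}.
\]
This is a subset of $E$ and an element of $U$.

Suppose that $E\notin U$. Then each $E_{p,\xi}$ is a proper subset of $E$. So for each $p\in G$ there is $s_p:\nu\to\nu$ such that
\begin{equation}\label{x-diag}
e(s_p(\alpha))\notin E_{p,e(\alpha)}\quad\text{for all }\alpha<\nu.
\end{equation}
By Claim~\ref{cl-agree}, some $s\in U_0$ agrees with each of these $s_p$ somewhere. Take $t\in U$ for $s$. Then $t$ maps $E$ into $E$, and some $p\in G$ forces that $t$ maps $\dot E$ into $\dot E$. Hence $t(\xi)\in E_{p,\xi}$ for all $\xi\in E$. If $s(\alpha)=s_p(\alpha)$, then $e(s_p(\alpha))=t(e(\alpha))\in E_{p,e(\alpha)}$. This contradicts \eqref{x-diag}.
\end{proof}

The following theorem extends Theorem 5.2 and Proposition 6.1 in \cite{FU}.

\begin{Thm}\label{t-ultra}
Let $\cP$ be any class of posets. If $\kappa$ is tightly $\cP$-gen.\ ultrahuge, then $\oW$ is the bedrock, and it is a $\le\kappa$-ground.
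\end{Thm}
\begin{proof}
Let $\W\subseteq\oW$ be any ground. Take $\theta$, $j$, $M$ and $\W'$ as in Lemma~\ref{l-basic}, with \eqref{x-huge} in addition. Put $\kappa_1=j(\kappa)$ and $e=j\rs\kappa_1$. By \eqref{x-huge}, $e\in M$. Since $j(\theta)>\kappa_1+\omega$, the models $\W$ and $\W'$ have the same subsets of $\kappa_1$ and the same functions from $\kappa_1$ to $\kappa_1$.

\begin{Claim}\label{cl-e}
$e$ belongs to every $\le\kappa_1$-ground $U$ of $M$.
\end{Claim}
\begin{clproof}
If $s:\kappa_1\to\kappa_1$ is in $\W'$, then $s\in\W\subseteq\oW$. So $j(s)\in U$ by Lemma~\ref{l-basic}\,(2), and $j(s)\circ e=e\circ s$. Lemma~\ref{l-diag}, applied in $M$ with $U_0=\W'$, gives $e\im\kappa_1\in U$. The function $e$ is the increasing enumeration of this set.
\end{clproof}

\begin{Claim}\label{cl-least}
$\W'$ is the smallest $\le\kappa_1$-ground of $M$.
\end{Claim}
\begin{clproof}
Let $U$ be a $\le\kappa_1$-ground of $M$ and let $X\in\pw(\kappa_1)\cap\W'$. Then $X\in\oW$, so $j(X)\in U$. Hence $X=\{\alpha<\kappa_1:e(\alpha)\in j(X)\}\in U$. By Lemma~\ref{l-unique} in $M$, $\W'\subseteq U$.
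\end{clproof}

By elementarity, $\V$ has a smallest $\le\kappa$-ground. This must be $\oW$, and $j$ maps $\oW$ elementarily into $\W'$. In particular,
\begin{equation}\label{x-image}
j(\oW_\theta)=\W'_{j(\theta)}=\W_{j(\theta)}.
\end{equation}
Since $\oW$ is a $\le\kappa$-ground, the same argument applies to $\oW$ in place of $\W$, with the same $\theta$ and $j$. It gives $j(\oW_\theta)=\oW_{j(\theta)}$. Thus $\W_{j(\theta)}=\oW_{j(\theta)}$. As $\theta$ can be taken arbitrarily large, $\W=\oW$.
\end{proof}

\begin{Thm}\label{t-ultra2}
Let $\cP$ be any class of posets. If $\kappa$ is tightly $\cP$-gen.\ ultrahuge, then $\kappa$ is ultrahuge in the bedrock.
\end{Thm}
\begin{proof}
Let $\W=\oW$ and let $\lambda>\kappa$ be regular. Keep the notation of the previous proof, with $\theta>\lambda$. Thus $j$ maps $\W$ elementarily into $\W'$, we have \eqref{x-image}, and $E=j\im\kappa_1\in\W'$. Put $D=\pw(\kappa_1)^\W\times\W_\lambda$ and
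\[
\cE=\{(a,X)\in\W_{j(\lambda)}\times\pw(D)^\W:(E,a)\in j(X)\}.
\]

\begin{Claim}
$\cE\in\W$.
\end{Claim}
\begin{clproof}
As in \cite{hamkins}, we use approximation, here for the $\le\kappa_1$-ground $\W$ of $\V[H]$. Let $\langle(a_\alpha,X_\alpha):\alpha<\kappa_1\rangle\in\W$ be a sequence in $\W_{j(\lambda)}\times\pw(D)^\W$. Then $\vec a\in\W_{j(\theta)}\subseteq\W'$, and $\langle j(X_\alpha):\alpha<\kappa_1\rangle=j(\vec X)\circ e\in\W'$. So the set $\{\alpha<\kappa_1:(a_\alpha,X_\alpha)\in\cE\}$ lies in $\W'$, and hence in $\W$.
\end{clproof}

The class
\[
Z=\{j(f)(E,a): f\in\W,\ \dom(f)=D,\ a\in\W_{j(\lambda)}\}
\]
is an elementary substructure of $\W'$. Let $\pi:Z\to N$ be its transitive collapse, and let $i=\pi\circ j\rs\W$. Then $i:\W\to N$ is the ultrapower of $\W$ by $\cE$, so it is definable in $\W$. Since $\W_{j(\lambda)}=j(\W_\lambda)$ is both an element and a subset of $Z$, the critical point of $i$ is $\kappa$, $i(\kappa)=\kappa_1>\lambda$, and $N_{i(\lambda)}=\W_{i(\lambda)}$.

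A $\kappa_1$-sequence in $\W$ of elements of $N$ is represented by a sequence $\langle(f_\alpha,a_\alpha):\alpha<\kappa_1\rangle\in\W$. The cardinal $j(\lambda)$ is regular in $\W'$, hence in $\W$, so $\vec a\in\W_{j(\lambda)}$. The sequence $\langle j(f_\alpha)(E,a_\alpha):\alpha<\kappa_1\rangle$ is definable in $\W'$ from $j(\vec f)$, $E$ and $\vec a$, and so it lies in $Z$. Its image under $\pi$ is the given sequence. Thus $N$ is closed under $\kappa_1$-sequences in $\W$.
\end{proof}

\begin{Cor}\label{c-equi}
Let $\cP$ be the class of all posets, or of all semi-proper, proper, c.c.c.\ or $\sigma$-closed posets. The following are equiconsistent over \ZFC:

{\rm(a)} There is an ultrahuge cardinal.

{\rm(b)} There is a tightly $\cP$-Laver-gen.\ ultrahuge cardinal.

{\rm(c)} There is a tightly $\cP$-gen.\ ultrahuge cardinal.
\end{Cor}
\begin{proof}
The passage from (a) to (b) is known. One iterates as in Theorem 4.7 of \cite{FU} along a Laver function for ultrahugeness, which exists by \cite{ts-ultra}. These classes are closed under two-step iteration, so (b) implies (c). Theorem~\ref{t-ultra2} leads from (c) to (a).
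\end{proof}

These theories are strictly weaker than a hyperhuge cardinal. Indeed, let $\emb{j}{\V}{M}\subseteq\V$ be a hyperhuge embedding with $j\rs\V_{j(\kappa)+\omega}\in M$. For regular $\lambda$ between $\kappa$ and $j(\kappa)$, the extender derived from $j$ as above witnesses ultrahugeness for $\lambda$ in $M_{j(j(\kappa))}$. Since $\V_{j(\kappa)}\prec M_{j(j(\kappa))}$, $\kappa$ is ultrahuge in $\V_{j(\kappa)}$.

\section{Bedrock of a tightly generic extendible cardinal}\label{s-proper}

Recall that proper forcing preserves uncountable cofinality. It also preserves stationary sets of ordinals of countable cofinality in any ordinal of uncountable cofinality. This allows us to adapt Usuba's use of Solovay's stationary partition argument in \cite{usuba2}. The computation is made first in $\V[H]$ and is then brought down in two steps.

\begin{Lemma}\label{l-proper}
In the situation of Lemma~\ref{l-basic}, suppose that $\bQ$ is proper. Then $j\rs\W_\gamma\in\W$ for every $\gamma<\theta$.
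\end{Lemma}
\begin{proof}
Let $\lambda<\theta$ be regular and above $\kappa$, $\mu$ and $|\V_\gamma|$. It suffices to show that $j\im\lambda\in\W$. For if $b\in\W$ maps $\lambda$ onto $\W_\gamma$, then $j(b)\in\W$ and $j(b(\alpha))=j(b)(j(\alpha))$.

In $\W$, let $T$ be the set of ordinals below $\lambda$ of cofinality $\omega$, and let $s:T\to\lambda$ be such that every $s^{-1}\{\alpha\}$, $\alpha<\lambda$, is stationary. These sets remain stationary in $\V$ since $\mu<\lambda$, and in $\V[H]$ by properness.

By Lemma~\ref{l-basic}\,(2), $t=j(s)\in\W$. The image of a ladder system on $T$ is also in $\W$, so all points of $\dom(t)$ have cofinality $\omega$ in $\W$. Put $\eta=\sup j\im\lambda$. It has uncountable cofinality in $\V[H]$. For $N\in\{\W,\V,\V[H]\}$, let
\[
B^N=\{\beta: t^{-1}\{\beta\}\cap\eta\text{ is stationary in $\eta$, as computed in }N\}.
\]

\begin{Claim}
$B^{\V[H]}=j\im\lambda$.
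\end{Claim}
\begin{clproof}
Work in $\V[H]$. If a limit ordinal $\zeta<\lambda$ has cofinality $\omega$, then it has cofinality $\omega$ in $\V$ by properness, and so $j(\zeta)=\sup j\im\zeta$.

Let $\beta\in B^{\V[H]}$. Then $t^{-1}\{\beta\}$ contains a limit point of $j\im\lambda$ below $\eta$. This point has cofinality $\omega$, so it equals $j(\zeta)$ for some $\zeta\in T$. Hence $\beta=j(s(\zeta))$.

Conversely, let $\alpha<\lambda$ and let $C\subseteq\eta$ be club. The set of limit $\zeta<\lambda$ with $\sup j\im\zeta\in C$ is club in $\lambda$, so it contains some $\zeta$ with $s(\zeta)=\alpha$. Then $j(\zeta)\in C$ and $t(j(\zeta))=j(\alpha)$.
\end{clproof}

By properness, $B^\V=B^{\V[H]}$. So $j\im\lambda\in\V$, and $\eta$ has cofinality $\lambda>\mu$ in $\V$. Hence every club subset of $\eta$ in $\V$ contains one in $\W$. Therefore $j\im\lambda=B^\V=B^\W\in\W$.
\end{proof}

The trivial poset is proper, so the next theorem includes the existence of the bedrock under an extendible cardinal \cite{usuba2}.

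\begin{Thm}\label{t-proper}
Let $\cP$ be a class of proper posets. If $\kappa$ is tightly $\cP$-gen.\ extendible, then $\oW$ is the bedrock.
\end{Thm}
\begin{proof}
Let $\W\subseteq\oW$ be a ground. We show $\oW\subseteq\W$ by $\in$-induction. Suppose $x\in\oW$ and $x\subseteq\W_\gamma$. Take $\theta>\gamma$ and $j$ as in Lemma~\ref{l-proper}. Both $j(x)$ and $j\rs\W_\gamma$ are in $\W$. So $x=\{y\in\W_\gamma:j(y)\in j(x)\}\in\W$.
\end{proof}

A cardinal $\kappa$ is \emph{super-$C^{(n)}$-extendible} if for arbitrarily large $\gamma\in C^{(n)}$ there are $\gamma'\in C^{(n)}$ and $\emb{j}{\V_\gamma}{\V_{\gamma'}}$ with $j(\kappa)>\gamma$.

\begin{Thm}\label{t-Cn}
Let $\cP$ be a class of proper posets and let $n\ge2$. If $\kappa$ is tightly super-$C^{(n)}$-$\cP$-gen.\ extendible, then the bedrock is a $\le\kappa$-ground, and $\kappa$ is super-$C^{(n)}$-extendible in it.
\end{Thm}
\begin{proof}
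Let $\W$ be the bedrock, say a $\le\mu$-ground with $\mu\ge\kappa$. Let $\gamma\in C^{(n)}$ be above $\mu$. Take $\theta\in C^{(n)}$ above $\gamma$, and $j,M,\W'$ as in Lemma~\ref{l-basic}, with $\bQ$ proper and $\V[H]_{j(\theta)}\prec_{\Sigma_n}\V[H]$.

The bedrock $\W^*$ of $M$ is a $\le j(\mu)$-ground of $M$. By Lemma~\ref{l-transfer}, $\W^*_{j(\theta)}$ is an initial segment of a ground of $\V[H]$. That ground contains $\W$. Hence $\W'_{j(\theta)}=\W_{j(\theta)}\subseteq\W^*$. Lemma~\ref{l-unique} in $M$, with $\nu=j(\mu)$, gives $\W'\subseteq\W^*$. So $\W'=\W^*$.

By elementarity, $\W$ is a $\le\kappa$-ground and $j(\W_\gamma)=\W_{j(\gamma)}$. By Lemma~\ref{l-proper}, the elementary embedding $j\rs\W_\gamma:\W_\gamma\to\W_{j(\gamma)}$ lies in $\W$.

Both $M_{j(\gamma)}$ and $M_{j(\theta)}$ are $\Sigma_n$-elementary in $M$, so $\V[H]_{j(\gamma)}\prec_{\Sigma_n}\V[H]$. By Fact~\ref{f-grounds}\,(1) and $n\ge2$, the relativization of a $\Sigma_n$ formula to $\W$ is $\Sigma_n$ in the parameter of $\W$. This parameter has rank $<\gamma$ in $\V$ and rank $<j(\gamma)$ in $\V[H]$. The Tarski--Vaught test now shows that $\W_\gamma$ and $\W_{j(\gamma)}$ are $\Sigma_n$-elementary in $\W$.
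\end{proof}

Vop\v enka's Principle is equivalent to the existence of a super-$C^{(n)}$-extendible cardinal for each $n$ (Bagaria \cite{bagaria}; see Section 2 of \cite{F} for this formulation). So we obtain:

\begin{Cor}\label{c-VP}
Let $\cP$ be the class of all proper, all c.c.c.\ or all $\sigma$-closed posets. If there is a tightly super-$C^{(\infty)}$-$\cP$-Laver-gen.\ extendible cardinal, then the bedrock exists and satisfies Vop\v enka's Principle.\qed
\end{Cor}

\section{Laver genericity without bedrock}\label{s-without}

We first show that \eqref{x-ext} cannot be dropped from Theorem~\ref{t-ultra}. The model is a sparse version of Reitz's model without bedrock \cite{reitz}.

\begin{Thm}\label{t-superhuge}
Suppose that $\kappa$ is superhuge, and let $\cP$ be the class of all posets or of all $\sigma$-closed posets. Then there is a class generic extension without bedrock in which $\kappa$ is tightly $\cP$-Laver-gen.\ superhuge.
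\end{Thm}
\begin{proof}
Let $\tau=\omega$ in the first case and $\tau=\omega_1$ in the second. Let $T$ be the class of targets of huge embeddings with critical point $\kappa$. Let $G$ be generic for $\Col(\tau,{<}\kappa)$. In $\V[G]$, let $\bK$ be the Easton product of $\Add(\nu^+,1)$, $\nu\in T$, and let $K$ be generic for it.

The tails of $K$ give a proper class of distinct grounds of $\V[G][K]$. There are only set many models of \ZFC\ between a ground and the universe, so $\V[G][K]$ has no bedrock.

Let $\bP\in\cP$ and $\lambda$ be given in $\V[G][K]$. Choose a successor point $\nu$ of $T$ above $\lambda$ and the rank of $\bP$. Split the product as $\bK_0\times\bK_1$, where $\bK_0$ is indexed by $T\cap\nu$. Then $|\bK_0|<\nu$, $\bK_1$ is $\nu^+$-closed, and $\bP\in\V[G][K_0]$.

Let $H$ be generic for $\bP*\Col(\tau,{<}\nu)$. By absorption, $\V[G][K_0][H]=\V[G']$ for some $\Col(\tau,{<}\nu)$-generic $G'$ extending $G$. By Easton's Lemma, $K_1$ adds no $\nu$-sequences over $\V[G']$.

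Let $j:\V\to M$ be the ultrapower by a normal measure on $[\nu]^\kappa$ witnessing $\nu\in T$. It lifts to $j:\V[G]\to M[G']$, and $M[G']$ is closed under $\nu$-sequences in $\V[G'][K_1]$.

The poset $j(\bK_0)$ is $\nu^+$-directed closed, so $j\im K_0$ has a lower bound in it. It has fewer than $j(\nu)$ dense subsets in $M[G']$. We have $|j(\nu)|\le2^\nu$ in $\V$, and the first factor of $\bK_1$ collapses $(2^\nu)^\V$ to $\nu^+$. So in $\V[G'][K_1]$ we can build an $M[G']$-generic $K_0'\supseteq j\im K_0$ in $\nu^+$ steps. This lifts $j$ to $\V[G][K_0]$.

Every element of $M[G'][K'_0]$ has the form $j(f)(j\im\nu)$, where $\dom(f)$ has size $\nu$. Since $\bK_1$ is $\le\nu$-distributive over $\V[G][K_0]$, $j\im K_1$ generates a generic filter for $j(\bK_1)$. So $j$ lifts to $\V[G][K]$. The lift is the ultrapower by the ultrafilter derived from $j\im\nu$, which is a set in $\V[G][K][H]$. Its target contains $\bP$, $H$ and $j\im\nu$, and $j(\kappa)=\nu$.
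\end{proof}

We now show that \eqref{x-huge} cannot be dropped either. Usuba \cite{usuba3} obtained generic embeddings between rank initial segments, with critical point $\aleph_1$ or $\aleph_2$, from virtually extendible cardinals. We borrow his idea of replacing an embedding found in an outer model by one added by forcing. Two further properties are needed here: the embedding must extend to the whole universe, and the forcing must begin with a prescribed poset. We obtain both from the stationary tower. For the second we use Woodin's method of absorbing posets into the tower (see \cite{woodin}, \cite{viale}).

If $\theta$ is a $\beth$-fixed point of $N$ and $\sigma:N_\theta\to B$ is elementary with $B$ transitive, let $\Ult(N,\sigma)$ be the extender ultrapower formed from pairs $(h,a)$ with $h\in N$, $\dom(h)\in N_\theta$ and $a\in\sigma(\dom(h))$. If it is well-founded, then the ultrapower map extends $\sigma$.

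\begin{Fact}\label{f-tools}
{\rm(1) (Shelah \cite{shelah})} Consider an RCS iteration of semi-proper posets of size $<\kappa$, of Mahlo length $\kappa$, in which each step collapses the size of the iteration so far to $\aleph_1$. It is semi-proper and $\kappa$-c.c., its tails are semi-proper, and it forces $\kappa=\aleph_2$.

{\rm(2) (Foreman--Magidor--Shelah \cite{fms})} If $\theta$ is supercompact, then $\Col(\omega_1,{<}\theta)$ forces that every poset preserving stationary subsets of $\omega_1$ is semi-proper.

{\rm(3) (Woodin; see \cite{larson})} Let $\delta$ be a Woodin cardinal, $|Y|<\delta$, and let $S\subseteq\pw(Y)$ be stationary. The stationary tower $\bR\subseteq\V_\delta$ below a copy of $S$ adds an elementary $k:\V\to M_1$ such that $k\im Y\in k(S)$, and $M_1$ is transitive and closed under ${<}\delta$-sequences in the extension.
\end{Fact}

\begin{Thm}\label{t-semi}
Suppose that $\kappa$ is supercompact and that there is an elementary embedding $\V_{\kappa+1}\to\V_{\rho+1}$ with critical point $\kappa$. Let $\cP$ be the class of all semi-proper posets or of all posets. Then $\kappa$ is tightly super-$C^{(\infty)}$-$\cP$-Laver-gen.\ extendible in a set generic extension of $\V_\rho$.
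\end{Thm}
\begin{proof}
We treat semi-proper posets first.

Let $j:\V\to M$ be the ultrapower by the $(\kappa,\rho)$-extender derived from the given embedding. Then $\rho=j(\kappa)$ is inaccessible, $\V_\rho\subseteq M$ and ${}^\kappa M\subseteq M$. Put $N=j(\V_\rho)$. We have
\begin{equation}\label{x-chain}
\V_\kappa\prec\V_\rho=N_\rho\prec N\qquad\text{and}\qquad{}^\kappa N\subseteq N.
\end{equation}
Since $\kappa$ is supercompact in $\V_\rho$, these three models have unboundedly many supercompact cardinals. Let $C=\{\lambda<\rho:\V_\lambda\prec\V_\rho\}$. Then $j(C\cap\kappa)=C$, and each element of $C$ is a limit of cardinals supercompact in $N$.

Let $\Psi_n(\alpha,\bA,\gamma)$ be the following statement: $\bA$ forces that, for every semi-proper $\bP$ of rank $<\gamma$, there are $\lambda\ge\gamma$ and $\dot\bQ$ as required for $\alpha$ to be tightly super-$C^{(n)}$-Laver-gen.\ extendible for semi-proper posets.

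Fix a Laver function $\ell$ for the supercompactness of $\kappa$. We define $f:\kappa\to\kappa$ and an RCS iteration $\langle\bL_\alpha:\alpha\le\kappa\rangle$ together. Let $\gamma_\alpha$ be the least $\gamma$ such that $\Psi_n(\alpha,\bL_\alpha,\gamma)$ fails in $\V_\kappa$ for some $n$, and $\gamma_\alpha=0$ if there is none. Let $f(\alpha)$ be the least limit point of $C\cap\kappa$ above $\alpha$, $\gamma_\alpha$ and the rank of $\ell(\alpha)$. At stage $\alpha$ we force with the lottery sum of all semi-proper posets of rank $<f(\alpha)$, followed by the $\sigma$-closed collapse required in Fact~\ref{f-tools}\,(1). Put $\bL=\bL_\kappa$. We regard $\bL$ as a subset of $\V_\kappa$. It is an initial segment of $j(\bL)$.

It suffices to show that $\V_\rho\models\Psi_n(\kappa,\bL,\gamma)$ for all $n$ and $\gamma$. Suppose not, and let $\gamma$ be least for which this fails for some $n$. Then $j(f)(\kappa)$ is a limit point of $C$ above $\gamma$ and $\kappa$. Choose
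\[
\max\{\gamma,\kappa\}<\lambda<\theta<\delta<j(f)(\kappa)
\]
with $\lambda\in C$ and with $\theta,\delta$ supercompact in $N$. We shall show that $N\models\Psi_n(\kappa,\bL,\gamma)$ for every $n$, which contradicts \eqref{x-chain}.

Let $G$ be $\bL$-generic. The model $N[G]$ agrees with $\V[G]$ and $M[G]$ below $\rho$, and is closed under $\omega_1$-sequences in $\V[G]$. In particular, these models agree about the semi-properness of posets of rank $<\rho$. Let $\bP\in N[G]$ be semi-proper of rank $<\gamma$. Put $\bP^+=\bP*\Col(\omega_1,{<}\theta)$ and fix $p\in\bP^+$. Put
\[
A=\V_\theta,\qquad B=j(A)=N_{j(\theta)},\qquad D=N[G]_{j(\theta)},\qquad c=\langle\kappa,\lambda,\bL\rangle.
\]

For $Z\subseteq D$, call a filter $g$ on $\bP^+\cap Z$ \emph{good for $Z$} if it satisfies the following. It contains $p$ and meets every dense subset of $\bP^+$ that is an element of $Z$. Moreover, for every nice name $\dot T\in Z$ for a stationary subset of $\omega_1$, the set $\{\xi:\exists q\in g\ (q\Vdash\xi\in\dot T)\}$ is stationary.

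Call a partial map $\tau$ from $A$ to $B$ \emph{complete} if it satisfies the following two conditions.
\begin{itemize}
\item[(i)] $\tau$ preserves all formulas between $(A,\in)$ and $(B,\in)$, $\tau(c)=j(c)$, and $\tau$ is the identity on $\dom(\tau)\cap\V_\kappa$.
\item[(ii)] Suppose that $X_m\in\dom(\tau)$ and $X_m\subseteq A^m$ for $m<\omega$. If some $a\in{}^\omega B$ satisfies $a\rs m\in\tau(X_m)$ for all $m$, then some $b\in{}^\omega A$ satisfies $b\rs m\in X_m$ for all $m$.
\end{itemize}

In $N[G]$, let $S$ be the set of all $Z\subseteq D$ of size $\aleph_1$ such that $\omega_1\subseteq Z$, there is a good filter for $Z$, and there is a complete $\tau:Z\cap A\to Z\cap B$.

\begin{Claim}\label{cl-stat}
$S$ is stationary in $N[G]$.
\end{Claim}
\begin{clproof}
Let $F:D^{<\omega}\to D$ be in $N[G]$. We first find in $\V[G]$ a set $Z\subseteq D$ of size $\aleph_1$ which contains $\omega_1\cup\{c\}$, is closed under $F$ and $j\rs A$, and has a good filter. This is the usual argument for $\mathsf{MM}^{++}$. Take a $|D|$-supercompactness embedding $i$ with critical point $\kappa$ such that $i(\ell)(\kappa)$ has rank $>\theta+\omega$. Lift it to $\V[G]$, using an $i(\bL)$-generic filter which opts for $\bP^+$ at stage $\kappa$, with generic $g\ni p$. The tail is semi-proper, so in the target model $i\im g$ is good for $i\im D$. The set $i\im D$ has size $\aleph_1$ there and is closed under $i(F)$ and $i(j\rs A)$. Elementarity gives $Z$.

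By closure, $Z$, its good filter and $\tau=j\rs(Z\cap A)$ are in $N[G]$. Clearly $\tau$ satisfies (i). For (ii), let $\langle X_m:m<\omega\rangle$ and $a$ be given. Let $T$ be the tree of all $b\in A^{<\omega}$ with $b\rs m\in X_m$ for all $m\le|b|$. In a further extension, lift $j$ to $\V[G]$. Then $a$ is a branch of $j(T)$. By elementarity and the absoluteness of well-foundedness, $T$ has a branch in $N[G]$. Thus $Z\in S$.
\end{clproof}

\begin{Claim}\label{cl-tower}
In $N[G]$ there is a poset $\bR$ of rank $<j(f)(\kappa)$ which adds both of the following:

{\rm(1)} an $(N[G],\bP^+)$-generic $g\ni p$ such that all stationary subsets of $\omega_1$ in $N[G][g]$ are stationary in the extension by $\bR$;

{\rm(2)} an elementary $\sigma:A\to B$ such that $\sigma(c)=j(c)$, $\sigma\rs\V_\kappa$ is the identity, and $\Ult(N,\sigma)$ is well-founded.
\end{Claim}
\begin{clproof}
Work in $N[G]$, where $\delta$ is still supercompact. There is $Y\subseteq D$ such that $|Y|<\delta$, $N[G]_{\theta+\omega}\subseteq Y$, and $S\cap\pw(Y)$ is stationary in $\pw(Y)$. Indeed, if $u$ is a $|D|$-supercompactness embedding with critical point $\delta$, then $u\im D$ has these properties for $u(S)$, since $u(Z)=u\im Z$ for $Z\in S$.

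Take $\bR$ and $k:N[G]\to M_1$ from Fact~\ref{f-tools}\,(3), applied to $S\cap\pw(Y)$. Then $k\im Y\in k(S)$. Let $g^*$ and $\tau^*$ be a good filter and a complete map witnessing this in $M_1$.

Since $k(\omega_1)\subseteq k\im Y$, the map $k$ fixes $\omega_1$ and all smaller ordinals. The set $Y$ contains all dense subsets of $\bP^+$ and all nice names for subsets of $\omega_1$. So $g=\{q:k(q)\in g^*\}$ is generic, and the stationary subsets of $\omega_1$ in $N[G][g]$ are stationary in $M_1$. The closure of $M_1$ gives (1).

The map $\tau^*$ sends $k\im A$ into $k\im B$. Put $\sigma=k^{-1}\circ\tau^*\circ k\rs A$. By (i), $\sigma$ is elementary, fixes $\V_\kappa$ pointwise and sends $c$ to $j(c)$.

Suppose that the pairs $(h_m,a(m))$, $m<\omega$, represent a descending sequence in $\Ult(N,\sigma)$. Let
\[
X_m=\Big\{b\in\prod_{l<m}\dom(h_l): h_{l+1}(b(l+1))\in h_l(b(l))\text{ whenever }l+1<m\Big\}.
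\]
Then $X_m\in A$ and $a\rs m\in\sigma(X_m)$. Hence $k(a\rs m)\in\tau^*(k(X_m))$. The sequences $\langle k(X_m):m<\omega\rangle$ and $\langle k(a(m)):m<\omega\rangle$ are in $M_1$ by closure. So (ii) in $M_1$ gives $b$ with $b\rs m\in k(X_m)$ for all $m$. But then $\langle k(h_m)(b(m)):m<\omega\rangle$ is $\in$-descending, which is impossible.
\end{clproof}

By (1) of the claim, $\bR$ is equivalent to $(\bP^+\rs b)*\dot\bR'$ for some $b\le p$ in the completion of $\bP^+$, where $\dot\bR'$ is forced to preserve stationary subsets of $\omega_1$. By Fact~\ref{f-tools}\,(2), $\dot\bR'$ is forced to be semi-proper. Hence $\bR$ is semi-proper, and the lottery at stage $\kappa$ of $j(\bL)$ can opt for it. Below the condition which does so, $j(\bL)/G$ is equivalent to $(\bP^+\rs b)*\dot\bQ_b$, with $\dot\bQ_b$ forced to be semi-proper.

Since $p$ was arbitrary, we can mix the names $\dot\bQ_b$ along a maximal antichain into one name $\dot\bQ$. The poset $\bP^+*\dot\bQ$ has the form $\bP*(\text{semi-proper})$. It is equivalent to a lottery sum of fewer than $\rho$ restrictions of $j(\bL)/G$. So it is $\rho$-c.c.\ and has size $\le\rho$, and we may take its rank to be $<\rho+\omega$.

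Let $H$ be generic for it. Then $N[G][H]=N[G']$, where $G'$ is $j(\bL)$-generic and extends $G$. This model contains a map $\sigma$ as in Claim~\ref{cl-tower}\,(2). Let $i:N\to M'=\Ult(N,\sigma)$ be the ultrapower map. Since $\sigma(c)=j(c)$, we have
\[
i(\kappa)=\rho>\lambda,\qquad i(\bL)=j(\bL),\qquad i(\lambda)=j(\lambda),\qquad M'_{i(\lambda)}=N_{j(\lambda)}.
\]
Thus $G'$ is generic over $M'$, and $i\im G=G\subseteq G'$. So $i$ lifts to $\emb{i}{N[G]}{M'[G']}$, with
\[
M'[G']_{i(\lambda)}=N[G']_{i(\lambda)}.
\]
In particular $\bP$ and $H$ are in $M'[G']$. Finally, $N_\lambda\prec N$ and $N_{j(\lambda)}\prec N$, and small forcing preserves this. Hence $N[G]_\lambda\prec N[G]$ and $N[G']_{i(\lambda)}\prec N[G']$. This proves $\Psi_n(\kappa,\bL,\gamma)$ in $N$ for every $n$.

For the class of all posets, take $\bL=\Col(\omega,{<}\kappa)$. No function $f$ is needed. Given $\gamma<\rho$, choose $\lambda<\theta<\delta<\rho$ as before. Let $S$ be the set of countable $Z\subseteq D$ with a complete $\tau:Z\cap A\to Z\cap B$. Then $S$ is stationary by the second half of the proof of Claim~\ref{cl-stat}, and Claim~\ref{cl-tower}\,(2) holds with the same proof. For any $\bP$ of rank $<\gamma$, the poset $\bP*\Col(\omega,{<}\rho)$ is equivalent to $j(\bL)/G$. It makes $\pw(\bR)^{N[G]}$ countable, so it adds an $\bR$-generic filter and hence a map $\sigma$. The preceding paragraph now applies without change.
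\end{proof}

\begin{Cor}\label{c-semi}
Let $\cP$ be the class of all semi-proper posets or of all posets. Let $\mathsf T$ be the theory $\ZFC$ $+$ ``there is a tightly super-$C^{(\infty)}$-$\cP$-Laver-gen.\ extendible cardinal''.

{\rm(1)} If there is an extendible cardinal, then $\mathsf T$ is consistent.

{\rm(2)} If an extendible cardinal together with a proper class of supercompact cardinals is consistent, then so is $\mathsf T$ $+$ ``there is no bedrock''.
\end{Cor}
\begin{proof}
An extendible cardinal satisfies the hypothesis of Theorem~\ref{t-semi}. This gives (1).

Under the assumption of (2), Goldberg \cite{goldberg} constructed a model with an extendible $\kappa$ such that $\V_\kappa$ has no bedrock. Apply Theorem~\ref{t-semi} there. Since $\V_\kappa\prec\V_\rho$, neither $\V_\rho$ nor any of its set generic extensions has a bedrock.
\end{proof}

Compare this with Corollary~\ref{c-VP}. For proper posets the axiom has at least the strength of Vop\v enka's Principle, while for semi-proper posets it is weaker than a single extendible cardinal.

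\section{A bedrock without extendible cardinals}\label{s-small}

In the proof of Theorem~\ref{t-Cn}, correctness was used to exclude grounds of $\V[H]_{j(\theta)}$ which do not come from grounds of $\V[H]$. Such local grounds also underlie Goldberg's construction \cite{goldberg}. We use them to show that the correctness assumption is needed. The final collapse below is a product version of Kunen's universal collapse.

\begin{Thm}\label{t-small}
Suppose that $\mu_0$ is inaccessible and $\kappa$ is extendible in $\V_{\mu_0}$. Then for some $\mu\le\mu_0$, a generic extension of $\V_\mu$ satisfies \ZFC\ together with ``$\aleph_2$ is tightly $\sigma$-closed-Laver-gen.\ extendible'' and ``there is no inaccessible cardinal''.
\end{Thm}
\begin{proof}
All extenders are taken from $\V_{\mu_0}$, using a fixed well-ordering. There is a Laver function $\ell$ for extendibility (\cite{corazza}, \cite{ts-res}): for all $x\in\V_{\mu_0}$ and $\kappa<\beta<\mu_0$ there is $\emb{j}{\V}{M}$ with $j(\kappa)>\beta$, $\V_{j(\beta)}\subseteq M$ and $j(\ell)(\kappa)=x$.

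Let $\bL\subseteq\V_\kappa$ be Laver's preparation along $\ell$, with generic $L$. If $x=(\dot\bA,\beta)$, where $\dot\bA$ names a $\kappa$-directed closed poset, then $j(\bL)=\bL*\dot\bA*\dot\bT$ with $\dot\bT$ forced to be $\beta$-directed closed.

We define names for a full support iteration $\langle\bK_\alpha:\alpha<\mu_0\rangle$ of $\kappa$-directed closed posets in $\V[L]$. Suppose that $\bK_\alpha$ is defined, with generic $K_\alpha$. Let $\theta=\theta_\alpha$ be the least $\beth$-fixed point above $\kappa$, the rank of $\dot\bK_\alpha$ and all $j_\beta(\theta_\beta)$, $\beta<\alpha$. Choose $j=j_\alpha$ with $j(\ell)(\kappa)=(\dot\bK_\alpha,\theta^+)$, $j(\kappa)>\theta^+$ and $\V_{j(\theta)+\omega}\subseteq M$.

After forcing with $\bT$, $j$ lifts to $\V[L]$. The directed set $j\im K_\alpha$ lies in the target model and has size $<j(\kappa)$, so it has a lower bound $m$ in $j(\bK_\alpha)$. The $\alpha$th iterand is
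\begin{equation}\label{x-stage}
\bT*(j(\bK_\alpha)\rs m)*\Col(\theta^+,{<}j(\kappa)).
\end{equation}
It is $\theta^+$-directed closed. Write $T*K'*C$ for its generic, and put $N=\V[L][K_\alpha]$ and $N'=N[T][K']$. Then $j$ lifts to $N$, and
\begin{equation}\label{x-local}
j(N_\theta)=N'_{j(\theta)}.
\end{equation}

Let $\mu\le\mu_0$ be the least inaccessible cardinal such that $\theta_\alpha<\mu$ for all $\alpha<\mu$. Let $K$ be generic for the direct limit of the $\bK_\alpha$, $\alpha<\mu$. The initial segments have size $<\mu$ and the tails are increasingly closed, so $\mu$ remains inaccessible.

\begin{Claim}
For $\alpha<\mu$, $\V[L][K_\alpha]$ has no inaccessible cardinal in $(\kappa,\theta_\alpha]$.
\end{Claim}
\begin{clproof}
We use induction on $\alpha$. Forcing creates no inaccessible cardinals, and in $\V$ there is none above an ordinal and up to the next $\beth$-fixed point. If the claim holds for $\alpha$, then by \eqref{x-local} $N'$ has no inaccessible cardinal in $(j(\kappa),j(\theta)]$. The collapse $C$ removes those in $(\theta,j(\kappa)]$. For limit $\alpha$, $\sup_{\beta<\alpha}\theta_\beta$ is not inaccessible by the minimality of $\mu$.
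\end{clproof}

In $\V[L]$, let $\bG$ be the countable support product of $\Col(\gamma,{<}\kappa)$ over all uncountable regular $\gamma<\kappa$. It is $\sigma$-closed. It is $\kappa$-c.c.\ by the $\Delta$-system lemma, and it forces $\kappa=\aleph_2$. Let $G$ be $\bG$-generic over $\V[L][K]$, and put $\V^*=\V_\mu[L][K][G]$. This is a model of \ZFC\ without inaccessible cardinals.

Let $\lambda$ and a $\sigma$-closed $\bP$ be given in $\V^*$. Choose $\alpha$ such that $\theta=\theta_\alpha$ is above $\lambda$ and the rank of $\bP$, and use the notation of stage $\alpha$. In $N'$ we have
\[
j(\bG)\cong\bG\times\Col(\theta^+,{<}j(\kappa))\times\bQ,
\]
where $\bQ$ is $\sigma$-closed, has size $j(\kappa)$ and has $\Col(\omega_1,\theta)$ as a factor. In $\V^*$, $\bQ$ is still $\sigma$-closed, and it is equivalent to $\bP\times\bQ$ by absorption.

Let $H$ be $\bQ$-generic over $\V^*$. Then $G\times C\times H$ is $j(\bG)$-generic over $N'$, so $j$ lifts to $N[G]$. The iteration from stage $\alpha$ on is $\theta^+$-closed, and from stage $\alpha+1$ on it is $j(\theta)^+$-closed. By Easton's Lemma and \eqref{x-local},
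\[
N[G]_\theta=\V^*_\theta\qquad\text{and}\qquad j(N[G]_\theta)=N'[G\times C\times H]_{j(\theta)}=\V^*[H]_{j(\theta)}.
\]
So $\sigma=j\rs\V^*_\theta$, which lies in $\V^*[H]$, is an elementary embedding of $\V^*_\theta$ into $\V^*[H]_{j(\theta)}$.

Every function in $\V^*$ from an element of $\V^*_\theta$ to the ordinals lies in $N[G]$, where $j$ is defined. Hence $\Ult(\V^*,\sigma)$ is well-founded. The ultrapower map satisfies \eqref{x-tight} and \eqref{x-ext} for $\lambda$, where we may assume $\lambda>\kappa+\omega$, and its target contains $\bP$.
\end{proof}

The model of Theorem~\ref{t-small} has a bedrock by Theorem~\ref{t-proper}. None of its grounds has an extendible cardinal, since that would give a proper class of inaccessible cardinals, and set forcing preserves a final segment of them.

We have not determined the exact consistency strength of a tightly $\cP$-Laver-gen.\ extendible cardinal without the correctness assumption. For the class of proper posets, an extendible cardinal is an upper bound by \cite{F}. Theorem~\ref{t-small} shows that, at least for $\sigma$-closed posets, a matching lower bound cannot be found in a ground. We also do not know whether the bedrock in Theorem~\ref{t-proper} must be a $\le\kappa$-ground.

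\end{document}
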